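\documentclass[12pt, a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Q}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PA}{{\tt PA}}
\newcommand{\ACA}{{\tt ACA}_{0}}
\newcommand{\PCA}{{\tt \Pi^{1}_{1}\mbox{-}CA}_{0}}
\newcommand{\SAC}{{\tt \Sigma^{1}_{1}\mbox{-}AC}_{0}}
\newcommand{\SLB}{{\tt \Sigma^{1}_{1}\mbox{-}LB}_{0}}
\newcommand{\SPH}{{\tt \Sigma^{1}_{1}\mbox{-}PH}_{0}}
\newcommand{\DCA}{{\tt \Delta^{1}_{1}\mbox{-}CA}_{0}}
\newcommand{\DBL}{{\tt \Delta^{1}_{1}\mbox{-}BL}_{0}}
\newcommand{\DHP}{{\tt \Delta^{1}_{1}\mbox{-}HP}_{0}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\HYP}{\mathrm{HYP}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\leI}{\leq_{\mathrm{I}}}
\newcommand{\ltI}{<_{\mathrm{I}}}
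\newcommand{\nleI}{\nleq_{\mathrm{I}}}

\title{Short Proofs of Walsh's Theorems on\\ Basic Law~V and Hume's Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Walsh proved that (i)~Basic Law~V with $\Sigma^1_1$-choice has a model on the hyperarithmetic sets, and hence a consistent extension which interprets $\SAC$, and that (ii)~Hume's Principle with $\Sigma^1_1$-choice lies strictly below $\ACA$ in interpretability strength. We give short proofs of both results. For~(i), each set is sent to its first code in a jump hierarchy, and one overspill argument replaces the theorems of Kondo, Kleene and Spector--Gandy (cf.\ Theorem~\ref{thm:bl} and Corollary~\ref{cor:bl}). For~(ii), the finitely supported relations on a set with no structure replace recursive saturation and o-minimality (cf.\ Theorem~\ref{thm:hp} and Corollary~\ref{cor:hp}).
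\end{abstract}

\noindent\emph{Keywords:} Basic Law~V, Hume's Principle, hyperarithmetic, pseudohierarchy, permutation model, interpretability. \emph{MSC:} 03F35, 03F25, 03D65.

\section{Introduction, Definitions, and Overview of Main Results}

\subsection{Introduction}

With full comprehension, Hume's Principle interprets second-order arithmetic and Basic Law~V is inconsistent. Walsh~\cite{Walsh2012} showed that the picture changes when comprehension is cut down to the hyperarithmetic level. Hume's Principle then fails to interpret the corresponding fragment of arithmetic, while a consistent extension of Basic Law~V does interpret it. His proofs draw on effective descriptive set theory and on the model theory of real-closed fields.

The aim of this paper is to prove the same theorems by more elementary means. We recall the theories in \S~\ref{sec:defs}, and in \S~\ref{sec:summary} we state the results and describe the earlier work on which our arguments build. Basic Law~V is treated in \S~\ref{sec:bl} and Hume's Principle in \S~\ref{sec:hp}. These two sections are independent of one another, and neither assumes any result of~\cite{Walsh2012}.

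\subsection{Definition of the Theories}\label{sec:defs}

We keep the notation of \cite{Walsh2012}, and we refer to Simpson~\cite{Simpson} for $\ACA$, $\DCA$, $\SAC$ and $\PCA$. First-order Peano arithmetic is written $\PA$. The Fregean theories concern structures $(M,S_1,S_2,\ldots,\partial)$ or $(M,S_1,S_2,\ldots,\#)$, where $S_n\subseteq P(M^n)$ and where $\partial$ and $\#$ are functions from $S_1$ to $M$. \emph{Basic Law~V} says that $\partial$ is injective. \emph{Hume's Principle} says that $\#X=\#X'$ if and only if $S_2$ contains a bijection from $X$ onto $X'$.

A formula is \emph{arithmetical} if it has no quantifiers over sets or relations. It may contain terms $\partial Z$ or $\#Z$, but the variable $Z$ is then necessarily free. Prefixing a block of existential (resp.\ universal) set or relation quantifiers gives a $\Sigma^1_1$-formula (resp.\ a $\Pi^1_1$-formula). Parameters are allowed in all schemata.

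\begin{defn}
The theory $\SLB$ consists of Basic Law~V, comprehension for arithmetical formulas (in all arities), and the choice schema
\begin{equation}\label{eq:choice}
\forall\,\overline{x}\;\exists\,P\;\varphi(\overline{x},P)\;\rightarrow\;\exists\,R\;\forall\,\overline{x}\;\varphi(\overline{x},R_{\overline{x}})
\end{equation}
for $\Sigma^1_1$-formulas $\varphi$. Here $R_{\overline{x}}=\{\overline{y}:R\overline{x}\,\overline{y}\}$, and $\varphi(\overline{x},R_{\overline{x}})$ is short for $\forall P\,(P=R_{\overline{x}}\rightarrow\varphi(\overline{x},P))$. The theory $\SPH$ has Hume's Principle in place of Basic Law~V.
\end{defn}

The hyperarithmetic fragments $\DBL$ and $\DHP$ have $\Delta^1_1$-comprehension in place of choice, and are subtheories of these. Indeed, if a $\Sigma^1_1$-formula $\varphi$ is equivalent to a $\Pi^1_1$-formula $\psi$, then apply (\ref{eq:choice}) to $(\varphi\;\&\;P\neq\emptyset)\vee(\neg\psi\;\&\;P=\emptyset)$ and form $\{\overline{x}:R_{\overline{x}}\neq\emptyset\}$. In the same way $\DCA$ is a subtheory of $\SAC$.

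\begin{defn}
The sentence $\Inf$ asserts that the graph of $s(x)=\partial\{x\}$ exists, that there is a least set $N$ containing $\partial\emptyset$ and closed under $s$, and that there are $+_N,\times_N,\leq_N$ on $N$ for which $(N,\partial\emptyset,s,+_N,\times_N,\leq_N)$ satisfies Robinson's~${\tt Q}$.
\end{defn}

\subsection{Summary of Results and Earlier Work}\label{sec:summary}

Write $T\leI U$ if $T$ is interpretable in $U$ without parameters, and $T\ltI U$ if in addition $U\nleI T$. The two main results of \cite{Walsh2012} (Corollaries~54 and~92 there) are
\begin{align}
&\SAC\;\leI\;\SLB+\Inf\;\ltI\;\PCA, \label{eq:main1}\\
&\SPH\;\ltI\;\ACA. \label{eq:main2}
\end{align}
The first rests on a theorem about the hyperarithmetic sets (Theorem~53 there), which we also prove in full, as Theorem~\ref{thm:bl}. The strictness of both inequalities comes from the following familiar form of G\"odel's theorem.

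\begin{prop}\label{prop:godel}
Suppose that $U$ is $\ACA$ or $\PCA$, and that $U\vdash\Con(T_0)$ for each finite set $T_0$ of axioms of $T$. Then $U\nleI T$.
\end{prop}
\begin{proof}
The theory $U$ is finitely axiomatizable (\cite{Simpson} Lemmas~VIII.1.5 and~VI.1.1). So an interpretation of $U$ in $T$ is an interpretation in some finite $T_0$. Translating proofs gives $U\vdash\Con(T_0)\rightarrow\Con(U)$, and so $U\vdash\Con(U)$, against the Second Incompleteness Theorem.
\end{proof}

To obtain (\ref{eq:main1}), Walsh sends each hyperarithmetic set to one of its indices. He uses Kondo uniformization to select the index, Kondo uniformization and Kleene's theorem on restricted quantification to verify choice, and the Spector--Gandy theorem to define the resulting map inside the model. We keep the idea of using an index, and we keep his verification of $\Inf$. But we take the \emph{first} index in a single hierarchy which runs past the well-founded part of its ordering. Hierarchies of this kind and the overspill method are classical (cf.\ Harrison~\cite{Harrison} and \cite{Simpson} \S~V.4), and without $\partial$ the choice schema for the hyperarithmetic sets is due to Kreisel~\cite{Kreisel}. We prove what we need of this directly. Overspill here plays the part that recursive saturation plays for Barwise and Schlipf~\cite{BS} and for Ferreira and Wehmeier~\cite{FW}. Least representatives are also used in Walsh's later construction in the constructible universe~\cite{Walsh2016}.

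To obtain (\ref{eq:main2}), Walsh extends the Barwise--Schlipf theorem and applies it to a recursively saturated real-closed field. This needs cell decomposition, definable Skolem functions, the classification of definable sets by dimension and Euler characteristic, and a formalization of all of these in $\ACA$. We use instead the second-order version of Fraenkel's permutation model~\cite{Fraenkel}, and so we neither need nor reprove his results on fields. Ga{\ss}ner~\cite{Gassner} showed that this model satisfies the choice schema of pure second-order logic, by transporting witnesses along orbits, and our proof uses the same idea. Mackereth and Avigad~\cite{MA} use the model in their study of two-sorted Frege arithmetic. Our way of counting finite and cofinite sets is that of \cite{Walsh2012} \S~4.2 (cf.\ also Linnebo~\cite{Linnebo}), where it is applied to algebraically closed fields and choice fails. The additional observation made here is that on a pure set, $\Sigma^1_1$-choice survives the addition of $\#$ provided that infinitely many objects are left out of the range of $\#$.

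\section{Standard Models of Subsystems of Basic Law~V}\label{sec:bl}

\subsection{Jump Hierarchies and Overspill}

Fix $Y\subseteq\omega$, and let $W^A_e$ be the $e$-th set recursively enumerable in $A$. Relations on $\omega$ are identified with sets by recursive bijections $\omega^n\rightarrow\omega$.

\begin{defn}
Suppose that $L$ is a linear order on a subset of $\omega$. A \emph{code} is a number $c=\langle a,e\rangle$ with $a\in L$, and $a$ is its \emph{level}. Codes are ordered first by level, according to $L$, and then by $e$. If $H$ is a set of pairs $\langle c,n\rangle$ with $c$ a code, then $H_c=\{n:\langle c,n\rangle\in H\}$, and $H_{<a}$ and $H_{\leq a}$ are the restrictions of $H$ to the indicated levels. We call $H$ a \emph{hierarchy along $L$} if for all codes $\langle a,e\rangle$,
\begin{equation}\label{eq:hier}
H_{\langle a,e\rangle}=W_e^{\,Y\oplus H_{<a}}.
\end{equation}
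\end{defn}

Thus level $a$ is the Turing jump of $Y\oplus H_{<a}$. Being a hierarchy is an arithmetical condition. By (\ref{eq:hier}), \emph{there is never a least level at which two hierarchies differ}. Each well-order carries exactly one hierarchy. From hyperarithmetic theory we take only the following description of $\HYP(Y)$ and Kleene's normal form (cf.\ \cite{Sacks} Chapters~I--II and \cite{Simpson} \S\S~V.1,~VIII.3).
\begin{enumerate}
\item[(H)] A set is in $\HYP(Y)$ if and only if it is recursive in $Y\oplus G$ for some hierarchy $G$ along a $Y$-recursive well-order.
\item[(K)] There are linear orders $L^Y_{j,n}$, uniformly recursive in $Y,j,n$, with the following property. For each $\Pi^1_1$-formula $\theta(n,Y)$ of second-order arithmetic there is a $j$ such that, for all $n$ and $Y$, $\theta(n,Y)$ holds if and only if $L^Y_{j,n}$ is a well-order.
\end{enumerate}

\begin{prop}\label{prop:pseudo}
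There is a linear order $L$, recursive in $Y$ with an index independent of $Y$, which is not a well-order but which carries a hierarchy $H$ such that
\begin{equation}\label{eq:least}
\mbox{every non-empty subset of $L$ arithmetical in $Y\oplus H$ has a least element.}
\end{equation}
\end{prop}
\begin{proof}
Call a linear order \emph{good} if it carries a hierarchy satisfying (\ref{eq:least}). Every well-order is good. Goodness is $\Sigma^1_1$, since (\ref{eq:least}) is an arithmetical statement about the order and the $\omega$-jump of $Y\oplus H$, and this jump is the unique solution of an arithmetical condition. Apply (K) to the formula ``$L^Y_{n,n}$ is not good'' to obtain $j$, and put $L=L^Y_{j,j}$. Then $L$ is a well-order if and only if it is not good. So $L$ is not a well-order, and hence it is good.
\end{proof}

Fix such $L$ and $H$. Let $I$ be the set of those $a\in L$ whose predecessors are well-ordered, so that $I$ is a well-ordered proper initial segment of $L$. Put
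\begin{equation}
S=\{H_c: \mbox{the level of $c$ is in } I\}.
\end{equation}

\begin{prop}\label{prop:overspill}
(i)~If $B\subseteq L$ is arithmetical in $Y\oplus H$ and includes $L\setminus I$, then $B$ meets~$I$. (ii)~A set is in $S$ if and only if it is arithmetical in $Y\oplus H_{<a}$ for some $a\in I$. In particular, $Y\in S$, and every set arithmetical in finitely many members of $S$ is in $S$.
\end{prop}
\begin{proof}
For~(i), let $a$ be the least element of $B$. Its predecessors all lie in $I$, and so $a\in I$. For~(ii), apply~(i) to $L$ and to the sets $\{b:b>_La\}$ for $a\in I$. This shows that $I$ is non-empty and has no greatest element. If $a<_Lb$, then the jump of $Y\oplus H_{<a}$ is recursive in $H_{<b}$. So a set arithmetical in $Y\oplus H_{<a}$, with $a\in I$, is recursive in $Y\oplus H_{<b}$ for some $b\in I$, and thus occurs at level $b$. The converse is immediate from (\ref{eq:hier}).
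\end{proof}

\subsection{The Model on the Hyperarithmetic Sets}

\begin{defn}
For $X\in S$, let $\partial_Y(X)$ be the first code $c$ with $H_c=X$, and let $M_Y=(\omega,S,\partial_Y)$.
\end{defn}

The codes with level in $I$ form a well-ordered initial segment of all the codes. So $\partial_Y(X)$ exists, and its level is in $I$. Since $H$ is uniquely determined along $I$, the structure $M_Y$ does not depend on the choice of $H$. We usually write $\partial$ for $\partial_Y$.

\begin{prop}\label{prop:blchoice}
$M_Y$ is a model of $\SLB$.
\end{prop}
\begin{proof}
Basic Law~V holds because $X=H_{\partial X}$. If $Z$ is a parameter, then the term $\partial Z$ can be replaced by its value. So arithmetical comprehension follows from Proposition~\ref{prop:overspill}~(ii).

For choice, suppose that $M_Y\models\forall\,\overline{x}\;\exists\,Z_0\cdots\exists\,Z_r\;\psi(\overline{x},\overline{Z})$, where $\psi$ is arithmetical and $Z_0$ is the relation to be chosen. Call a code $c$ \emph{new} if $H_c\neq H_d$ for all earlier codes $d$. The new codes with level in $I$ are exactly the values of $\partial$, and they satisfy $\partial(H_c)=c$. Call $(c_0,\ldots,c_r)$ an \emph{$a$-witness for $\overline{x}$} if the $c_i$ are new codes of level below $a$, and $\psi$ holds when each term $\partial Z_i$ is read as $c_i$ and each other occurrence of $Z_i$ is read as $H_{c_i}$. The set
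\begin{equation}
B=\{a\in L:\mbox{every $\overline{x}$ has an $a$-witness}\}
\end{equation}
is arithmetical in $Y\oplus H$. It contains every $a\notin I$, since if $\psi(\overline{x},\overline{Z})$ holds in $M_Y$, then $(\partial Z_0,\ldots,\partial Z_r)$ is an $a$-witness for $\overline{x}$. By Proposition~\ref{prop:overspill}~(i), it contains some $a\in I$. For each $\overline{x}$ take the numerically least $a$-witness $(c_0,\ldots,c_r)$, and put $R_{\overline{x}}=H_{c_0}$. Then $R$ is arithmetical in $Y\oplus H_{<a}$ and the parameters of $\psi$, and so $R\in S$. Finally, $M_Y\models\psi(\overline{x},R_{\overline{x}},H_{c_1},\ldots,H_{c_r})$, as required.
\end{proof}

\begin{prop}\label{prop:inf}
In any model of $\SLB+\Inf$, the witnesses to $\Inf$ are unique. Together with the subsets of $N$ in the model, they form a model of $\SAC$.
\end{prop}
\begin{proof}
Clearly $s$ and $N$ are unique. The minimality of $N$ gives the induction axiom, and hence induction on $N$ for arithmetical formulas. So the recursion equations of ${\tt Q}$ determine $+_N$ and $\times_N$, and $+_N$ determines $\leq_N$. With these witnesses as parameters, arithmetical and $\Sigma^1_1$-formulas about $N$ become arithmetical and $\Sigma^1_1$-formulas of the ambient model. Thus comprehension and choice are inherited, a choice relation on $N$ being coded as a subset of $N$ by Cantor's pairing function.
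\end{proof}

\begin{thm}\label{thm:bl}
For every $Y\subseteq\omega$:
\begin{enumerate}
\item[(i)] $S=\HYP(Y)$.
\item[(ii)] The graph of $\partial_Y$ is $\Pi^{1,Y}_1$, and it is definable in $(\omega,0,s,+,\times,\leq,\HYP(Y))$ by a $\Sigma^1_1$-formula with parameter $Y$. Both definitions are uniform in $Y$.
\item[(iii)] $M_Y\models\SLB+\Inf$, and a copy of $(\omega,0,s,+,\times,\leq,\HYP(Y))$ is definable in $M_Y$ by formulas which do not depend on $Y$.
\end{enumerate}
All of this is provable in $\PCA$.
\end{thm}
\begin{proof}
For~(i), note that $S\subseteq\HYP(Y)$ by (H), since $H_{\leq a}$ is a hierarchy along a $Y$-recursive well-order when $a\in I$. For the converse, we show by induction on the length of a $Y$-recursive well-order $K$ that its hierarchy $G$ lies in $S$. By the induction hypothesis, for each $a\in K$ there is a set in $S$ which is a hierarchy along the predecessors of $a$, and this set can only be $G_{<a}$. By Proposition~\ref{prop:blchoice}, the sequence $(G_{<a})_{a\in K}$ is in $S$. By (\ref{eq:hier}), $G$ is arithmetical in this sequence and $Y$, and so $G\in S$.

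For~(ii), let $\eta(G,c)$ say that $c$ is a code and that $G$ is a hierarchy along $L$ up to and including the level of $c$. Let $\gamma(G,X,c)$ say that $c$ is the first code with $G_c=X$. These formulas are arithmetical in $Y$, uniformly. By the uniqueness of hierarchies along well-orders, for all $X\subseteq\omega$ and all $c$,
\begin{equation}\label{eq:pi}
\partial X=c\;\Longleftrightarrow\;\mbox{$c$ is a code with level in $I$}\;\;\&\;\;\forall\,G\;[\eta(G,c)\rightarrow\gamma(G,X,c)],
\end{equation}
and the right-hand side is $\Pi^{1,Y}_1$. Further, for $X\in S$,
\begin{equation}\label{eq:sigma}
\partial X=c\;\Longleftrightarrow\;\exists\,G\in S\;[\eta(G,c)\;\&\;\gamma(G,X,c)].
\end{equation}
To see this, let $a$ be the level of $c$. From left to right, take $G=H_{\leq a}$. From right to left, the set of levels up to $a$ at which $G$ and $H$ differ is arithmetical in $Y\oplus H$ and has no least element. By (\ref{eq:least}) it is empty. So $c$ is the first code with $H_c=X$.

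For~(iii), every singleton is recursively enumerable, and so has a code at the lowest level. Hence $x\mapsto\partial\{x\}$ is arithmetical in $Y$, and therefore so is the function $f$ given by $f(0)=\partial\emptyset$ and $f(n+1)=\partial\{f(n)\}$. By Basic Law~V, the map $x\mapsto\partial\{x\}$ is injective and omits $\partial\emptyset$, and so $f$ is injective. Its range $N$ is the least set containing $\partial\emptyset$ and closed under this map. The images under $f$ of $+,\times,\leq$ are in $S$ and witness $\Inf$. Moreover $X\mapsto f[X]$ is a bijection of $S$ with $S\cap P(N)$. So the structure defined in Proposition~\ref{prop:inf} is the required copy.

Finally, $\PCA$ proves (K), and it proves arithmetical transfinite recursion, which supplies $\omega$-jumps and hierarchies along well-orders (cf.\ \cite{Simpson} Chapters~V--VI). The set $I$ exists by $\Pi^1_1$-comprehension. The $\omega$-jump of $Y\oplus H\oplus I$ computes the satisfaction relation of $M_Y$, and each induction above is on a condition arithmetical in this jump (and, in part~(i), in $G$). So the argument goes through in $\PCA$, for all instances of the schemata at once.
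\end{proof}

\begin{cor}\label{cor:bl}
$\SAC\leI\SLB+\Inf\ltI\PCA$. In particular, a consistent extension of $\DBL$ interprets $\DCA$.
\end{cor}
\begin{proof}
The first inequality is Proposition~\ref{prop:inf}. In $\PCA$, the structure $M_\emptyset$ is defined without parameters by (H) and (\ref{eq:pi}), and this interprets $\SLB+\Inf$. Since $M_\emptyset$ is a countable model with a satisfaction relation, $\PCA$ also proves $\Con(\SLB+\Inf)$. Now apply Proposition~\ref{prop:godel}.
\end{proof}

\section{A Permutation Model of Hume's Principle}\label{sec:hp}

\subsection{Construction of the Model}

In this section, a \emph{permutation} is a permutation of $\omega$ which moves only finitely many points. Permutations act on tuples and relations pointwise.

\begin{defn}
A finite set $F\subseteq\omega$ \emph{supports} a relation $R\subseteq\omega^n$ if $\pi R=R$ for every permutation $\pi$ fixing $F$ pointwise. Let $S_n$ consist of the $n$-ary relations which have a support. Each $S_n$ is closed under the action of permutations. A set supported by $F$ contains all or none of $\omega\setminus F$, so that $S_1$ consists of the finite and the cofinite sets. Put
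\begin{equation}
\#X=\begin{cases}4\,|X| & \text{if $X$ is finite},\\ 4\,|\omega\setminus X|+2 & \text{if $X$ is cofinite},\end{cases}
\end{equation}
and let $\mathcal{F}=(\omega,S_1,S_2,\ldots,\#)$.
\end{defn}

Note that $\#(\pi X)=\#X$, and that no odd number is a value of $\#$.

\begin{prop}\label{prop:inv}
Suppose that $\psi(\overline{x},\overline{Z})$ is arithmetical, with all free variables displayed, and that $\pi$ fixes $\#Z$ for each unary $Z$ in $\overline{Z}$. Then $\mathcal{F}\models\psi(\overline{x},\overline{Z})\leftrightarrow\psi(\pi\overline{x},\pi\overline{Z})$.
\end{prop}
\begin{proof}
The permutation $\pi$ preserves identity and membership, and $\pi(\#Z)=\#Z=\#(\pi Z)$ for each term $\#Z$ in $\psi$. This covers atomic formulas, and the rest follows by induction on $\psi$, since only objects are quantified.
\end{proof}

\begin{thm}\label{thm:hp}
$\mathcal{F}$ is a model of $\SPH$.
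\end{thm}
\begin{proof}
\emph{Comprehension.} By Proposition~\ref{prop:inv}, a relation defined by an arithmetical formula is supported by any finite set which contains the object parameters, supports the set and relation parameters, and contains $\#Z$ for each set parameter $Z$.

\smallskip
\emph{Hume's Principle.} If $\#X=\#X'$, then $\pi X=X'$ for some permutation $\pi$. The bijection $\pi\upharpoonright X$ is supported by a support of $X$ together with the points moved by $\pi$. Conversely, suppose that $f:X\rightarrow X'$ is a bijection and that $F$ supports $f$, $X$ and $X'$. If $f(x)=y$ and $x\neq y$, then $x,y\in F$. For otherwise, exchanging one of $x,y$ that is outside $F$ with some $z\notin F\cup\{x,y\}$ would give $f(z)=y$ or $f(x)=z$. Hence $X\setminus F=X'\setminus F$, and $f$ maps $X\cap F$ onto $X'\cap F$. It follows that $\#X=\#X'$.

\smallskip
\emph{Choice.} We prove (\ref{eq:choice}) for all $\Sigma^1_1$-formulas by induction on the length $k$ of $\overline{x}$, the case $k=0$ being trivial. Suppose that $\mathcal{F}\models\forall\,\overline{x}\;\exists\,P\;\exists\,\overline{Q}\;\psi(\overline{x},P,\overline{Q})$, with $\psi$ arithmetical. Let $E$ be a finite set which contains the object parameters and supports the others. Pick distinct \emph{odd} numbers $a_1,\ldots,a_k$ outside $E$, and pick $P,\overline{Q}$ with $\psi(\overline{a},P,\overline{Q})$. Since the values of $\#$ are even, there is a finite set $F\supseteq E$ such that
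\begin{enumerate}
\item[(a)] no $a_i$ is in $F$, and $F\cup\{a_1,\ldots,a_k\}$ supports $P$;
\item[(b)] $\#Z\in F$ for every unary $Z$ among $P$, $\overline{Q}$ and the parameters.
\end{enumerate}
Call $\overline{x}$ \emph{generic} if its entries are distinct and outside $F$. The generic tuples are exactly the tuples $\pi\overline{a}$ with $\pi$ fixing $F$ pointwise. The relation
\begin{equation}
R=\{(\pi\overline{a},\pi\overline{y}):\overline{y}\in P\mbox{ and $\pi$ fixes $F$ pointwise}\}
\end{equation}
is supported by $F$. If $\pi,\sigma$ fix $F$ pointwise and $\pi\overline{a}=\sigma\overline{a}$, then $\pi P=\sigma P$ by~(a). Hence $R_{\pi\overline{a}}=\pi P$. As $\pi$ fixes the parameters, (b) and Proposition~\ref{prop:inv} give $\psi(\pi\overline{a},\pi P,\pi\overline{Q})$. So $R$ makes a correct choice at every generic tuple.

Every other tuple satisfies one of the finitely many equations $x_i=x_j$ (with $i\neq j$) and $x_i=b$ (with $b\in F$). Each equation lets us eliminate $x_i$ from $\psi$, treating $b$ as a parameter. So by the induction hypothesis, for each equation there is a relation in $\mathcal{F}$ which makes a correct choice at all of its solutions. List the equations, and at each non-generic tuple use the relation belonging to the first equation that it satisfies. Together with $R$, this gives a choice relation which is supported by the union of $F$ and finitely many other supports.
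\end{proof}

\subsection{Application to Interpretability}

\begin{cor}\label{cor:hp}
$\SPH\leI\PA$, and $\SPH\ltI\ACA$. In particular, $\DHP$ does not interpret $\DCA$.
\end{cor}
\begin{proof}
Suppose that $\{0,\ldots,m-1\}$ supports the $n$-ary relation $R$. Every $n$-tuple can be carried into $\{0,\ldots,m+n-1\}^n$ by a permutation fixing $0,\ldots,m-1$. So $R$ is determined by $m$ and the finite set $R\cap\{0,\ldots,m+n-1\}^n$, and the finite sets which occur are those invariant under the permutations of $\{m,\ldots,m+n-1\}$. Coding these pairs by numbers, and taking the least code of each relation, defines $\mathcal{F}$ in first-order arithmetic. Permutations are coded by numbers as well, and $\PA$ proves that every definable relation with a support has a code.

Under this coding, the proof of Theorem~\ref{thm:hp} is a proof in $\PA$ of each axiom of $\SPH$. The inductions on $\psi$ and on $k$ take place in the metatheory. In the last paragraph of that proof, one takes the least suitable code for each equation, and the collection schema bounds the supports. Hence $\SPH\leI\PA\subseteq\ACA$.

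Now $\PA$ proves the consistency of each of its finite subtheories (cf.\ \cite{HP} \S~I.4). So $\ACA\nleI\PA$ by Proposition~\ref{prop:godel}, and therefore $\ACA\nleI\SPH$. The last assertion follows because $\ACA$ is a subtheory of $\DCA$ and $\DHP$ is a subtheory of $\SPH$.
\end{proof}

\begin{rmk}
Answering a question of Linnebo~\cite{Linnebo}, Walsh showed that $\DHP$ does not prove the successor axiom (\cite{Walsh2012} \S~4.2). The model $\mathcal{F}$ shows the same for $\SPH$. Say that $\#Z$ \emph{succeeds} $\#(Z\setminus\{z\})$ when $z\in Z$. A set in $S_1$ which contains the successor of $\#\emptyset$ and is closed under successors is infinite, hence cofinite. So it contains $\#X$ for some cofinite $X$, and by adding points to $X$ one at a time we see that it contains $\#\omega$. Thus $\#\omega$ is a natural number in Frege's sense. But it has no successor, since $\#X=\#\omega$ only when $X=\omega$.
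\end{rmk}

\section{Further Questions}

\begin{Q}
Walsh asked whether $\DHP$ is interpretable in Robinson's~${\tt Q}$ (\cite{Walsh2012} \S~5). The verification of Theorem~\ref{thm:hp} uses only finite combinatorics. Can it be carried out in a fragment of arithmetic interpretable in ${\tt Q}$? This would give a positive answer, even for $\SPH$.
\end{Q}

\end{document}
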